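# Resolutions of all two-row simple modules by reductions of ordinary irreducible representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerler resolved the simple $\mathbb F_pS_n$-module $D^{(a,b)}$ by reductions of ordinary irreducible representations when $p\ge3$ and $a-b\le p-2$. We construct such a resolution for every two-row simple module and every prime. The construction also works for Hecke and Temperley–Lieb algebras in mixed characteristic, and it resolves all of Kerler's $p$-modular TQFTs. No ordinary representation is used twice. The terms come from explicit sublattices of Specht lattices, and we determine exactly when Specht modules themselves suffice.

## 1. Introduction

### 1.1 Previous results

Put $c=a-b+1$. For $p\ge3$ and $c<p$, Kerler [Ke] constructed an exact sequence
$$\cdots\to \bar S^{(a+p,b-p)}\to \bar S^{(b+p-1,a-p+1)}\to \bar S^{(a,b)}\to D^{(a,b)}\to0,$$
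where $\bar S^\lambda$ is the Specht module over $\mathbb F_p$. He deduced resolutions of the first $p-1$ members of an infinite family of irreducible TQFTs.

The strongest related results that I know are the following.

* Bowman–Norton–Simental [BNS] and Bowman–Hazi–Norton [BHN] construct BGG resolutions for any number of rows, for simple modules in the *fundamental alcove*. For two rows this is again the condition $c<p$, or $c<\ell$ in quantum characteristic $\ell$.
* In characteristic zero, Temperley–Lieb cell modules have length at most two, and cell resolutions follow from their structure [RSA]. Li–Suzuki [LS] give explicit maps for $\ell=2$, including a sequence for $S_n$ in characteristic two.
* For arbitrary $c$ and $p$, Foulle [Fo] expresses $[D^{(a,b)}]$ as a signed sum of distinct Specht classes. This is an identity in the Grothendieck group only.
* The submodules of two-row Specht modules are described by Kleshchev–Sheth [KS] and, in mixed characteristic, by Martin–Senécal–Spencer [MSS].

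We remove the alcove condition completely for two rows, and we lift Foulle's formula term by term to a resolution. We make no claim about simple modules with more rows.

### 1.2 Setting

Let $\mathcal O$ be a complete discrete valuation ring with uniformizer $\pi$, valuation $\nu$, fraction field $K$, and residue field $k$ of characteristic $p>0$. A bar denotes reduction modulo $\pi$.

Fix $q\in\mathcal O^\times$. Assume that the quantum integers $[m]=q^{m-1}+q^{m-3}+\dots+q^{1-m}$, $m\ge1$, are all nonzero, and that one of them vanishes in $k$. Let $\ell$ be the least $m$ for which this happens.

* For symmetric groups take $\mathcal O=\mathbb Z_p$ and $q=1$. Then $\ell=p$.
* For any root of unity $\bar q\in k$, take $\mathcal O=k[[\pi]]$ and $q=\bar q+\pi$.

Put $p_0=\ell$, $p_i=p$ for $i\ge1$, and $P_i=p_0\cdots p_{i-1}$. For symmetric groups, $P_i=p^i$. The *digits* of $v\ge1$ are defined by $v=\sum v_iP_i$ with $0\le v_i<p_i$. Let $\operatorname{supp}(v)$ be the set of positive integers of the form $\sum\pm v_iP_i$.

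Let $V=\langle e_+,e_-\rangle$ be the natural module of the divided-power quantum group of $\mathfrak{sl}_2$ over $\mathcal O$. All modules are graded by weights, so for $q=1$ they are $SL_2$-modules. Let $\mathcal T$ be the category of direct summands of finite direct sums of the $V^{\otimes n}$. Its indecomposable objects are the tilting modules $T_v$, $v\ge1$, of highest weight $v-1$.

Let $\Delta_c$ be the Weyl module of highest weight $c-1$. For $T\in\mathcal T$ put
$$S^c(T)=\operatorname{Hom}(\Delta_c,T).$$
This is the module of highest weight vectors of weight $c-1$ in $T$. If $T^*$ denotes the contravariant dual, evaluation gives a pairing $S^c(T^*)\times S^c(T)\to\mathcal O$. Let $D^c(T)$ be the quotient of $\bar S^c(T)$ by the radical of the reduced pairing.

For $n=a+b$ and $c=a-b+1$, the module $S^c(V^{\otimes n})$ is the Specht lattice $S^{(a,b)}$, and $D^c(V^{\otimes n})=D^{(a,b)}$. These are modules for the Hecke algebra $\mathcal H_n$ with parameter $q^2$.

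### 1.3 The terms of the resolution

Fix $c\ge1$. Let $s_0<\dots<s_r$ be the positions of its nonzero digits, and put $m_j=s_j+1$. Define the box
$$B=\{t\in\mathbb Z_{\ge0}^{r+1}\;:\;t_jP_{m_j}<(p-c_{s_{j+1}})P_{s_{j+1}}\ \text{ for }0\le j<r\},\qquad |t|=\sum_j t_j .$$
For $t\in B$, let $z_i$ be the digits of $z=c+\sum_jt_jP_{m_j}$. Put
$$u_i=\begin{cases}p_i-z_i&\text{if }i=s_j\text{ with }t_j\text{ odd},\\ z_i&\text{otherwise,}\end{cases}\qquad\quad \sigma_i=\prod_{j:\,s_j>i}(-1)^{t_j},$$
$$u(t)=\sum_i u_iP_i,\qquad c(t)=\sum_i\sigma_iu_iP_i .$$

The inequalities defining $B$ say that, in forming $z$, no carry leaves any position $s_j$. So $0<u_{s_j}<p_{s_j}$. The leading digit of $u(t)$ has sign $+$, and hence $c(t)\in\operatorname{supp}u(t)$. Define
$$L_t(T)=\sum_{f:\,T_{u(t)}\to T}f\big(S^{c(t)}(T_{u(t)})\big)\ \subseteq\ S^{c(t)}(T).$$
Formula (7) below gives this sublattice explicitly.

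### 1.4 New results

**Theorem 1.** *For every $c\ge1$ there is an exact sequence, natural in $T\in\mathcal T$,*
$$\cdots\to\bigoplus_{t\in B,\,|t|=2}\bar L_t(T)\to\bigoplus_{t\in B,\,|t|=1}\bar L_t(T)\to\bar S^c(T)\to D^c(T)\to0 .$$
*Each $L_t(T)$ has full rank in $S^{c(t)}(T)$, and $L_0=S^c$. The integers $c(t)$ are pairwise distinct and lie in $c+2\mathbb Z_{\ge0}$.*

**Corollary 2.** *Let $(a,b)$ be any $\ell$-regular partition of $n$. Then $D^{(a,b)}$ has a finite resolution whose degree $i$ term is the direct sum of the reductions of one lattice in each of the irreducible modules*
$$S_K^{\lambda(t)},\qquad \lambda(t)=\Big(\tfrac{n+c(t)-1}2,\tfrac{n-c(t)+1}2\Big),\qquad t\in B,\quad |t|=i,\quad c(t)\le n+1 .$$
*Every finite resolution of $D^{(a,b)}$ by direct sums of reductions of lattices in modules $S^\mu_K$, with $\mu$ $\ell$-regular, involves all these $\lambda(t)$. So ours has the least total dimension among such resolutions.*

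For $q=1$ and $c<p$, the terms are exactly Kerler's. In general the change of lattice cannot be avoided.

**Theorem 3.** *For an $\ell$-regular partition $(a,b)$, the following are equivalent.*

1. *There is an exact sequence $C_1\to C_0\to D^{(a,b)}\to0$ in which $C_0$ and $C_1$ are direct sums of Specht modules with $\ell$-regular labels, with any number of rows.*
2. *Either $r=0$, or $b<(p-c_{s_1})P_{s_1}$.*
3. *$D^{(a,b)}$ has a resolution whose nonzero terms are single Specht modules with $\ell$-regular two-row labels.*

Let $\mathcal V^{(c)}_{\mathbb Z}$ be the Lefschetz components of the Frohman–Nicas TQFT. Let $\overline{\overline{\mathcal V}}{}^{(c)}_p$ be the quotient of $\mathcal V^{(c)}_{\mathbb Z}\otimes\mathbb F_p$ by its null space, as in [Ke, §4].

**Corollary 4.** *For every prime $p$ and every $c\ge1$ there are integral sub-TQFTs $\mathcal L_t\subseteq\mathcal V_{\mathbb Z}^{(c(t))}$, of $p$-power index on each surface, and an exact sequence of TQFTs*
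$$\cdots\to\bigoplus_{|t|=2}\mathcal L_t\otimes\mathbb F_p\to\bigoplus_{|t|=1}\mathcal L_t\otimes\mathbb F_p\to\mathcal V^{(c)}_{\mathbb Z}\otimes\mathbb F_p\to\overline{\overline{\mathcal V}}{}^{(c)}_p\to0 .$$

Evaluating on a surface of genus $g$ resolves the simple $\mathrm{Sp}(2g,\mathbb Z)$-modules over $\mathbb F_p$ of all fundamental highest weights $\varpi_l$. Kerler's theorem covers $l\ge g-p+2$.

**Example.** Take $q=1$, $p=3$ and $(a,b)=(9,6)$, so that $c=4$. The points $t=(0,0),(1,0),(0,1),(1,1)$ give $(c(t),u(t))=(4,4),(8,8),(14,16),(10,14)$. The resolution is
$$0\to\bar L^{(12,3)}\to\bar S^{(11,4)}\oplus\bar L^{(14,1)}\to\bar S^{(9,6)}\to D^{(9,6)}\to0,$$
with dimensions $350$, $910+14$, $2002$ and $1428$. The two modified lattices have heads $D^{(14,1)}$ and $D^{(15)}$ respectively. By Theorem 3, $D^{(9,6)}$ has no resolution by two-row Specht modules.

## 2. Preliminaries

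### 2.1 Quoted facts

The following facts are standard. For (F1) and (F2) see [Ja, II.E and II.H] and [AST]. For (F3) see [Do1], [Do2, §3.4], [An] and [STWZ], and see [Lu, Ch. 35] for the quantum Frobenius map. For (F4) see [DJ] and [An].

**(F1)** The category $\mathcal T$ is Krull–Schmidt, and $T_v^*\cong T_v$. The reduction $\bar T_v$ is the indecomposable tilting module of highest weight $v-1$. Its endomorphism ring is local with residue field $k$. The modules $\operatorname{Hom}(T,T')$ and $S^c(T)$ are free, and their formation commutes with reduction.

**(F2)** Let $T,T'$ be tilting modules over $k$. Then $T\otimes T'$ is tilting, and
$$\dim \operatorname{Hom}(\bar\Delta_c,T)=(T:\bar\Delta_c),\qquad \dim\operatorname{Hom}(T,T')=\sum_c(T:\bar\Delta_c)(T':\bar\Delta_c).$$
Every map $\bar\Delta_v\to T$ extends to $\bar T_v$. If the largest weight of $T$ is $v-1$, then $\bar T_v$ is a summand of $T$.

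**(F3) Donkin's formula.** The Weyl factors of $\bar T_v$ are the $\bar\Delta_c$ with $c\in\operatorname{supp}(v)$, each occurring once. Put $Q_j=\bar T_{\ell+j}$ for $0\le j<\ell$. Then
$$\bar T_{\ell u+j}\cong Q_j\otimes(\bar T'_u)^{[1]}\qquad(u\ge1).$$
Here $\bar T'_u$ is the tilting module for the parameter $\bar q^{\,\ell^2}=\pm1$, whose quantum characteristic is $p$. The Frobenius twist $M\mapsto M^{[1]}$ is a monoidal functor which keeps the underlying vector spaces and multiplies weights by $\ell$. It preserves simple modules and highest weight vectors. We write $W$ for the twist of the natural module.

**(F4)** The algebra $\mathcal H_n$ surjects onto $\operatorname{End}(V^{\otimes n})$, with the identifications of $S^{(a,b)}$ and $D^{(a,b)}$ stated in §1.2. The summands of $V^{\otimes n}$ are the $T_{a-b+1}$ with $(a,b)$ an $\ell$-regular partition of $n$. For any $\ell$-regular $\mu$, the module $\bar S^\mu$ has absolutely simple head $D^\mu$. These heads are pairwise nonisomorphic, and the classes of these $\bar S^\mu$ are linearly independent in the Grothendieck group.

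**(F5) Gram determinant** (see [JM] for $q=1$ and [RSA, §4] in general). Up to a unit, the determinant of the pairing on $S^c(V^{\otimes n})$ is
$$\prod_{j\ge1}\big([c+j]/[j]\big)^{\operatorname{rk}S^{c+2j}(V^{\otimes n})}.$$

### 2.2 Paths

A *path from $c$* is an eventually zero sequence $x=(x_0,x_1,\dots)$ of nonnegative integers such that $x_0=c$ and the *signed digits*
$$d_i=x_i-p_ix_{i+1}$$
satisfy $|d_i|<p_i$. Equivalently, it is a finite expansion $c=\sum d_iP_i$ with $|d_i|<p_i$. Its *label* is $v=\sum|d_i|P_i$. The labels of paths from $c$ form the set
$$A_c=\{v:c\in\operatorname{supp}(v)\}\subseteq[c,\infty).$$
Thus $S^c(T_v)$ has rank one for $v\in A_c$ and is zero otherwise.

Note that if $p_i$ divides $x_i$, then $x_{i+1}=x_i/p_i$ is forced.

Put $\theta_i(v)=\lfloor v/P_i\rfloor\bmod2$. Since $x_iP_i=\sum_{h\ge i}d_hP_h$, we have
$$x_i\in\{\lfloor c/P_i\rfloor,\lceil c/P_i\rceil\},\qquad x_i\equiv\theta_i(v)\pmod2. \tag{1}$$
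So a path from $c$ is determined by its label $v$. It is also determined by the set
$$I_v=I^c_v=\{i:x_iP_i>c\},$$
which is empty exactly when $v=c$. By (1), for $v,w\in A_c$,
$$I_v\,\triangle\, I_w=J(v,w):=\{i\ge1:\theta_i(v)\ne\theta_i(w)\}. \tag{2}$$
The right side does not depend on $c$.

We write $\mathbf e_i$ for unit vectors.

**Lemma 5.** *The termwise maximum of two paths from $c$ is a path. If $x\le x'$ are distinct paths from $c$, then some $x+\mathbf e_i\le x'$ is a path.*

*Proof.* The inequalities $|x_i-p_ix_{i+1}|<p_i$ are preserved by termwise maxima.

For the second claim, (1) shows that $x'-x$ has entries $0$ and $1$. Take a maximal interval $[i_1,i_2]$ on which it equals $1$. Since $x'$ is a path, $d_{i_1-1}>0$ and $d_{i_2}<p-1$. Let $i\in[i_1,i_2]$ be least with $d_i<p-1$. Then $d_{i-1}>0$, so $x+\mathbf e_i$ is a path. ∎

## 3. Morphisms between tilting modules

In this section we work over $k$. The inductions run over all parameters $\bar q$ at once, so they also apply to the modules $\bar T'_u$.

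For a path $x$ with label $v$, let $\xi_x$ span the line of highest weight vectors of weight $x_0-1$ in $\bar T_v$. For $|d|<\ell$, let $\kappa_d$ span the line of highest weight vectors of weight $\ell+d-1$ in $Q_{|d|}$. If $x_1\ge1$, then by (F3) we may take
$$\xi_x=\kappa_{d_0}\otimes\xi_{\tilde x}^{[1]},\qquad\tilde x=(x_1,x_2,\dots). \tag{3}$$

Part (b) of the next lemma is a form of the known submodule structure [KS, MSS]. We give a direct proof.

**Lemma 6.** *Let $x$ and $x'=x+\mathbf e_i$ be paths, with labels $v$ and $w$.*

*(a) If $i=0$, some map $\bar V\otimes\bar T_v\to\bar T_w$ sends $e_+\otimes\xi_x$ to $\xi_{x'}$.*

*(b) If $i\ge1$, some map $\bar T_v\to\bar T_w$ sends $\xi_x$ to $\xi_{x'}$.*

*Proof.* It suffices to find maps that do not kill the given highest weight vectors. Put $d=d_0$.

(a) If $x_1=0$, then $v=x_0$ and $w=v+1$, and we project onto the summand $\bar T_{v+1}$.

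If $x_1\ge1$, then by (3) it suffices to find a map $\bar V\otimes Q_{|d|}\to Q_{|d+1|}$ that does not kill $e_+\otimes\kappa_d$. For $d\ge0$, project onto the summand $Q_{d+1}$.

For $d=-j<0$, take a split inclusion $\iota:Q_j\to\bar V\otimes Q_{j-1}$, and write
$$\iota(\kappa_d)=e_+\otimes \alpha+e_-\otimes\beta .$$
If $\beta=0$, then $\alpha$ is a nonzero highest weight vector of weight $\ell-j-2$ in $Q_{j-1}$. This is impossible, since $\operatorname{supp}(\ell+j-1)=\{\ell\pm(j-1)\}$. So $\beta\ne0$. Let $\mathrm{ev}:\bar V\otimes\bar V\to k$ be the invariant pairing. Then $(\mathrm{ev}\otimes1)(1\otimes\iota)$ sends $e_+\otimes\kappa_d$ to a nonzero multiple of $\beta$.

(b) For $i\ge2$ we have $x_1=x_1'\ge1$. Use (3) and induction on $i$.

Let $i=1$. Then $d'_0=d-\ell$, so $0<d<\ell$. If $x_1=0$, then $\bar T_v=\bar\Delta_{x_0}$ and the claim is immediate.

If $x_1\ge1$, then $\kappa_{d-\ell}\otimes e_+^{[1]}$ is a highest weight vector of weight $\ell+d-1$ in the tilting module $Q_{\ell-d}\otimes W\cong\bar T_{3\ell-d}$. By (F2), some map $Q_d\to Q_{\ell-d}\otimes W$ sends $\kappa_d$ to this vector. Tensor this map with the identity of the second factor in (3). Then apply, on the last two factors, the twist of the map given by (a) for $\tilde x$. ∎

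**Lemma 7.** *The space $\operatorname{Hom}(\bar T_v,\bar T_w)$ is cyclic as a bimodule over $\operatorname{End}(\bar T_w)$ and $\operatorname{End}(\bar T_v)$.*

*Proof.* Choose $\epsilon\in\{0,1\}$ with $\epsilon\equiv v-w\pmod 2$, and put
$$H(v,w)=\operatorname{Hom}(\bar V^{\otimes\epsilon}\otimes\bar T_v,\bar T_w)\cong\operatorname{Hom}(\bar T_v,\bar V^{\otimes\epsilon}\otimes\bar T_w).$$
We show by induction on $v$ that $H(v,w)$ is a cyclic bimodule. This suffices, because $\operatorname{Hom}(\bar T_v,\bar T_w)=0$ when $\epsilon=1$. By (F2),
$$\dim H(v,w)=\#\{(\gamma,\gamma')\in\operatorname{supp}(v)\times\operatorname{supp}(w):|\gamma-\gamma'|\le1\}. \tag{4}$$

*Base case.* Suppose $v<\ell$. For any two elements of $\operatorname{supp}(w)$, either the half-sum or the half-difference is divisible by $\ell$. So $v-1$ and $v+1$ do not both lie in $\operatorname{supp}(w)$, and $\dim H(v,w)\le1$. The case $w<\ell$ is symmetric.

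*Dimension count.* Now let $v=\ell u+j$ and $w=\ell u'+j'$, with $u,u'\ge1$ and $0\le j,j'<\ell$. Choose $\epsilon'\in\{0,1\}$ with $\epsilon'\equiv u-u'\pmod2$. Write $H'$ for the analogue of $H$ for the modules $\bar T'$.

In (4) write $\gamma=\ell x+d$ and $\gamma'=\ell x'+d'$. Here $x,x'$ lie in the base-$p$ supports of $u,u'$, and $|d|=j$, $|d'|=j'$. The inequality $|\gamma-\gamma'|\le1$ forces $|x-x'|\le1$, and so $|x-x'|=\epsilon'$. Using the symmetry $(d,d')\mapsto(-d,-d')$, we get
$$\dim H(v,w)=N\cdot\dim H'(u,u'),$$
where
$$N=\#\{(d,d'):|d|=j,\ |d'|=j',\ |\ell\epsilon'+d'-d|\le1\}.$$
Taking $(u,u')=(1,1+\epsilon')$ shows that $N=\dim Y$ for
$$Y=\operatorname{Hom}(\bar V^{\otimes\epsilon}\otimes Q_j,\;Q_{j'}\otimes W^{\otimes\epsilon'}).$$

*The bimodule $Y$ is cyclic* over $\operatorname{End}(Q_{j'})$ and $\operatorname{End}(Q_j)$. There are four cases.

* If $\epsilon'=1$, the inequality forces $d\ge0\ge d'$. So $N\le1$.
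* If $\epsilon'=0$ and $|j-j'|>1$, then $N=0$.
* If $\epsilon'=0$ and $j=j'$, then $Y=\operatorname{End}(Q_j)$.
* If $\epsilon'=0$ and $j'=j+1$, then $N=2=\dim\operatorname{End}(Q_{j'})$. So the split projection $\bar V\otimes Q_j\to Q_{j'}$ generates $Y$. If instead $j=j'+1$, the split inclusion $Q_j\to\bar V\otimes Q_{j'}$ generates $Y$ in the same way.

*Inductive step.* Consider the map
$$Y\otimes H'(u,u')\to H(v,w),\qquad f\otimes h\mapsto(1\otimes h^{[1]})\circ(f\otimes1).$$
If $\epsilon'=0$, it is the tensor product of linear maps, so it is injective.

If $\epsilon'=1$ and $Y\neq 0$, let $f$ span $Y$. The smallest subspace $W_0\subseteq W$ with $\operatorname{im}f\subseteq Q_{j'}\otimes W_0$ is the image of an adjoint of $f$. It is therefore a nonzero submodule, and so equals $W$. Hence $(1\otimes h^{[1]})(f\otimes1)=0$ forces $h=0$.

So the map is injective, and it is bijective by the dimension count. It is compatible with the endomorphisms of the tensor factors in (F3). Therefore the tensor product of generators of $Y$ and $H'(u,u')$ generates $H(v,w)$. ∎

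Call an $\mathcal O$-linear functor $M$ from $\mathcal T$ to $k$-vector spaces *thin* if $\dim M(T_v)\le1$ for all $v$. A subfunctor of a thin functor is determined by the set of $v$ at which it is nonzero.

**Lemma 8.** *Let $M$ and $N$ be thin, and suppose that $M$ is generated by $M(T_u)$. Then $\dim\operatorname{Hom}(M,N)\le1$.*

*Suppose also that $N$ is generated by $N(T_u)$, and that $N(T_v)=0$ whenever $M(T_v)=0$. Then there is a surjection $M\to N$.*

*Proof.* A natural map $M\to N$ is determined by its value at $T_u$. This gives the first claim.

Let $\alpha$ and $\beta$ span $M(T_u)$ and $N(T_u)$. We show that $f\alpha\mapsto f\beta$ is well defined for $f\in H=\operatorname{Hom}(\bar T_u,\bar T_v)$. It is then natural and surjective. We may assume $M(T_v)\ne0$. Put
$$R=\operatorname{rad}\operatorname{End}(\bar T_v)\cdot H+H\cdot\operatorname{rad}\operatorname{End}(\bar T_u).$$
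Nilpotent endomorphisms act as zero on spaces of dimension at most one, so $R$ kills $\alpha$ and $\beta$. By Lemma 7, $R$ has codimension at most one in $H$. Since $H\alpha\ne0$, the annihilator of $\alpha$ in $H$ is exactly $R$. ∎

## 4. The lattices

Put $g(i)=\nu([P_i])$. We have $[P_ix]=[P_i]\,[x]_{q^{P_i}}$, and $\bar q^{P_i}=\pm1$ for $i\ge1$. It follows that
$$\nu([x])=g(i)\quad\text{whenever }P_i\mid x\text{ and }P_{i+1}\nmid x,$$
and that $g$ is strictly increasing. For a finite set $I$ of positive integers put
$$\omega(I)=\sum_{i\in I}\big(g(i)-g(i-1)\big).$$
For symmetric groups, $\omega(I)=|I|$.

Fix $c$. For $v\in A_c$, let $h_v$ be the valuation of the pairing between generators of $S^c(T_v^*)$ and $S^c(T_v)$. The next lemma is a sum formula computation; compare [KN, MSS].

**Lemma 9.** *We have $h_v=\omega(I_v)$. In particular $D^c(T_c)=k$, and $D^c(T_v)=0$ for $v\ne c$.*

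*Proof.* The valuation of the Gram determinant is additive in $T$. The module $V^{\otimes(v-1)}$ is the direct sum of $T_v$ and of modules $T_w$ with $w<v$. So (F5) and induction on $v$ give
$$h_v=\sum_{j\ge1,\ c+2j\in\operatorname{supp}(v)}\big(\nu([c+j])-\nu([j])\big).$$

Let $d_i$ be the signed digits of the path from $c$ with label $v$. Let $N=\{i_0<\dots<i_l\}$ be the positions of the nonzero ones. Each element $c+2j$ of $\operatorname{supp}(v)$ arises by negating the digits in a unique subset $Z\subseteq N\setminus\{i_l\}$. Then
$$j=-\sum_{i\in Z}d_iP_i,\qquad c+j=\sum_{i\in N\setminus Z}d_iP_i .$$
So $j>0$ exactly when $Z\neq\emptyset$ and $d_{\max Z}<0$. Such a $Z$ contributes $g(\min(N\setminus Z))-g(\min Z)$.

Fix $\max Z=i_\alpha$. Write $Z=Z'\cup\{i_\alpha\}$ with $Z'\subseteq\{i_0,\dots,i_{\alpha-1}\}$, and let $Z''$ be the complement of $Z'$ in that set. The contribution is
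$$g\big(\min(Z''\cup\{i_{\alpha+1}\})\big)-g\big(\min(Z'\cup\{i_\alpha\})\big).$$
In the sum over $Z'$, the terms with nonempty $Z''$ cancel the terms with nonempty $Z'$. What remains is $g(i_{\alpha+1})-g(i_\alpha)$.

Finally, $i\in I_v$ if and only if the last nonzero signed digit below position $i$ is negative. So $I_v$ is the union of the intervals $(i_\alpha,i_{\alpha+1}]$ with $d_{i_\alpha}<0$. ∎

For $v,w\in A_c$, define $\operatorname{ex}(v,w)$ by
$$\operatorname{Hom}(T_v,T_w)\cdot S^c(T_v)=\pi^{\operatorname{ex}(v,w)}S^c(T_w).$$
This is an exponent matrix in the sense of Plesken's theory of graduated orders.

**Proposition 10.** $\operatorname{ex}(v,w)=\omega(I_v\setminus I_w)$.

*Proof.* The identity $\langle f^*\xi',\xi\rangle=\langle\xi',f\xi\rangle$ and self-duality give
$$\operatorname{ex}(v,w)+h_w=\operatorname{ex}(w,v)+h_v. \tag{5}$$
Suppose $I_v\subseteq I_w$. Lemmas 5 and 6(b), together with (F1), give $\operatorname{ex}(v,w)=0$. By (5) and Lemma 9, $\operatorname{ex}(w,v)=\omega(I_w\setminus I_v)$. Thus:
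$$\text{the proposition holds whenever }I_v\text{ and }I_w\text{ are nested.} \tag{6}$$
For general $v,w$, pass through the maximum of the two paths. This gives $\operatorname{ex}(v,w)\le\omega(I_v\setminus I_w)$.

For the reverse inequality we vary $c$. Call $f:T_v\to T_w$ *good* if
$$f\,S^c(T_v)\subseteq\pi^{\omega(I^c_v\setminus I^c_w)}S^c(T_w)\quad\text{for every }c\in\operatorname{supp}(v)\cap\operatorname{supp}(w).$$
Linear combinations of good maps are good. So are composites. Indeed $I_v\setminus I_w\subseteq(I_v\setminus I_u)\cup(I_u\setminus I_w)$ if $u\in A_c$, and $S^c(T_u)=0$ otherwise.

Call $f:T_v\to T_w$ *elementary* if $|J(v,w)|\le1$. By (2) and (6), elementary maps are good. It remains to show that their composites span $\operatorname{Hom}(T_v,T_w)$. We use the cellular basis construction of [AST].

Let $\gamma\in\operatorname{supp}(v)\cap\operatorname{supp}(w)$. Apply Lemmas 5 and 6(b) to paths from $\gamma$. This gives a composite of elementary maps $f_\gamma:T_\gamma\to T_w$ whose reduction is nonzero on the top weight space of $\bar T_\gamma$. Dually, there is a composite of elementary maps $f'_\gamma:T_v\to T_\gamma$ whose reduction is onto that weight space.

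The reduction of $f_\gamma f'_\gamma$ is nonzero in weight $\gamma-1$ and zero in all larger weights. So these reductions are linearly independent, and by (F2) they form a basis. By Nakayama's lemma, the maps $f_\gamma f'_\gamma$ span $\operatorname{Hom}(T_v,T_w)$. ∎

For $u\in A_c$, let $L(c,u)\subseteq S^c$ be the subfunctor generated by $S^c(T_u)$. Thus $L_t=L(c(t),u(t))$. By Proposition 10,
$$L(c,u)(T_v)=\pi^{\omega(I_u\setminus I_v)}S^c(T_v)\qquad(v\in A_c). \tag{7}$$
So $L(c,u)$ has full rank, and $L(c,c)=S^c$.

**Lemma 11.** *The functor $\bar L(c,u)$ is thin, is generated at $T_u$, and is nonzero exactly at the $v\in A_c$. For $v\in A_c$, its subfunctor generated at $T_v$ is nonzero exactly at those $w\in A_c$ with $J(u,v)\subseteq J(u,w)$.*

*Proof.* The first sentence follows from the definition and (7).

The subfunctor is nonzero at $w$ if and only if
$$\operatorname{ex}(u,v)+\operatorname{ex}(v,w)-\operatorname{ex}(u,w)=0.$$
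By Proposition 10, the left side is $\omega(I)$, where $I$ is the set of positions at which $I_u$ and $I_w$ agree but $I_v$ differs. By (2), $I=J(u,v)\setminus J(u,w)$. ∎

## 5. Proof of Theorem 1

Fix $c$ and use the notation of §1.3. For $t\in B$, let $y(t)$ be the path from $c(t)$ with label $u(t)$. Its signed digits are $\sigma_iu_i$.

### Step 1. Adjacent terms

**Lemma 12.** *Let $t$ and $t'=t+\mathbf e_j$ lie in $B$. Put $m=m_j$ and $\eta=(-1)^{t_{j+1}+\dots+t_r}$.*

*(a) We have $y(t')_m=y(t)_m+\eta$ and $c(t)+c(t')=2P_m\,y(t')_m$.*

*(b) We have $u(t')\in A_{c(t)}$. The set $J(u(t),u(t'))$ contains $m_j$ and no other $m_i$.*

*(c) The following three sets are equal:*
$$\{v\in A_{c(t)}:J(u(t),u(t'))\subseteq J(u(t),v)\},$$
$$\{v\in A_{c(t)}:\theta_m(v)=\theta_m(u(t'))\},$$
$$\{v\in A_{c(t')}:\theta_m(v)=\theta_m(u(t'))\}.$$

*Proof.* Write $y=y(t)$ and $y'=y(t')$, with signed digits $d_i$ and $d'_i$.

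Passing from $t$ to $t'$ adds $P_m$ to $z$. Let $m'\ge m$ be least with $z_{m'}\ne p-1$. If $j<r$, then $m'\le s_{j+1}$, because $t'\in B$. The definitions give:

| position | signed digits |
|---|---|
| $i<m-1$ | $d'_i=-d_i$ |
| $i=m-1$ | $d'_i=\eta p_i-d_i$ |
| $m\le i<m'$ | $d_i=\eta(p-1)$ and $d'_i=0$ |
| $i=m'$ | $d'_i=d_i+\eta$ |
| $i>m'$ | $d'_i=d_i$ |

For the fourth row, note that $d_{m'}=\eta(z_{m'}-p)$ if $m'=s_{j+1}$ and $t_{j+1}$ is odd. Otherwise $d_{m'}=\eta z_{m'}$.

Let $y''$ be obtained from $y'$ by negating the signed digits in positions below $m$. Reading the table from the highest position to the lowest gives
$$y''_i=y_i+\eta\quad(m\le i\le m'),\qquad y''_i=y_i\quad\text{otherwise}.$$
So $y''$ is a path from $c(t)$ with label $u(t')$, and $J(u(t),u(t'))=[m,m']$. This proves (a) and (b).

By (1), the second and third sets in (c) consist of the labels of the paths $x$ with $x_m=y'_m$, starting from $c(t)$ and from $c(t')$ respectively. By (a), negating the signed digits below $m$ is a bijection between these two families of paths. It preserves labels, so the two sets are equal.

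The first set is contained in the second, since $m\in J(u(t),u(t'))$. Conversely, suppose $x_m=y'_m$. Since $y'_m=p^{m'-m}y'_{m'}$, this forces $x_i=y'_i\ne y_i$ for all $m\le i\le m'$. So the second set is contained in the first. ∎

By Lemma 11, the subfunctor of $\bar L_t$ generated at $T_{u(t')}$ is nonzero exactly on the set in (c). That set is contained in $A_{c(t')}$. So Lemma 8 gives a map
$$\partial_j:\bar L_{t+\mathbf e_j}\to\bar L_t$$
which is nonzero at $T_v$ exactly when $v$ lies in the set in (c).

### Step 2. Evaluation at $T_v$

Fix $v$ and put
$$X_v=\{t\in B:v\in A_{c(t)}\},\qquad \tau_j=\theta_{m_j}(v)-\theta_{m_j}(c)\in\mathbb Z/2 .$$
Since $u(0)=c$, Lemma 12(b) gives
$$\theta_{m_j}(u(t))=\theta_{m_j}(c)+t_j. \tag{8}$$

Call an edge $\{t,t+\mathbf e_j\}$ of $B$ *active* if $t_j+1\equiv\tau_j\pmod 2$. Lemma 12(c) now says the following.

> **(∗)** On an inactive edge, $\partial_j$ vanishes at $T_v$. On an active edge, either both endpoints lie in $X_v$ or neither does. If both do, $\partial_j$ is an isomorphism of one-dimensional spaces at $T_v$.

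### Step 3. The differential

We rescale the maps $\partial_j$ so that all squares commute.

Consider a unit cube in $B$, of any dimension, with bottom vertex $t$ and top vertex $t^+$. Take $v=u(t^+)$. By (8) all edges of the cube are active, and $t^+\in X_v$. By (∗), every composite of edge maps from $t^+$ to $t$ is nonzero. By Lemma 8, these composites are proportional.

So each oriented square determines an element of $k^\times$, namely the ratio of its two composites. Comparing the six composites across a three-dimensional cube shows that these ratios form a cellular $2$-cocycle on the cubical complex with vertex set $B$.

That complex is a product of intervals and a ray, so it is contractible. The cocycle is therefore a coboundary. After rescaling the edge maps, all squares commute.

Put $C_i=\bigoplus_{|t|=i}\bar L_t$. On $\bar L_t$ define
$$\partial=\sum_{j:\,t_j>0}(-1)^{t_0+\dots+t_{j-1}}\partial_j .$$
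Two consecutive edges in the same direction are never both active, so $\partial_j^2=0$ by (∗). Hence $\partial^2=0$.

### Step 4. Exactness

By additivity it suffices to evaluate at each $T_v$.

Whether an edge in direction $j$ is active depends only on its $j$-th coordinate, and active edges in the same direction are disjoint. So the active edges partition $B$ into cubes. By (∗), $C_\bullet(T_v)$ is the direct sum of the complexes of those cubes that lie in $X_v$.

The complex of a cube of positive dimension is the cone of an isomorphism, so it is acyclic. The homology therefore has a basis indexed by the points $t\in X_v$ that lie on no active edge.

Let $t$ be such a point. Put $y=y(t)$, and let $x$ be the path from $c(t)$ with label $v$. By (1) and (8), $x_{m_j}=y_{m_j}$ if and only if $t_j\equiv\tau_j$. So for each $j$ one of the following holds:

1. $x_{m_j}=y_{m_j}$ and $t_j=0$;
2. $x_{m_j}\ne y_{m_j}$ and $t+\mathbf e_j\notin B$.

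Suppose that the second alternative occurs, and take the largest such $j$. Then $j<r$, since $B$ is unbounded in direction $r$. Also $t_{j+1}=\dots=t_r=0$, and $t_j$ is maximal. So the signed digits of $y$ satisfy
$$d_{s_j}>0,\qquad d_i=p-1\quad(m_j\le i<m_{j+1}).$$
The first condition gives $y_{m_j}=\lfloor c(t)/P_{m_j}\rfloor$. Hence
$$x_{m_j}=y_{m_j}+1=p^{\,m_{j+1}-m_j}\,(y_{m_{j+1}}+1).$$
This forces $x_{m_{j+1}}=y_{m_{j+1}}+1$, contradicting the choice of $j$.

Thus $t=0$, $y_i=\lfloor c/P_i\rfloor$ for all $i$, and $x_{m_j}=y_{m_j}$ for all $j$. If $x\ne y$, the first position $i$ at which they differ has $c_{i-1}\ne0$. Then $i$ is some $m_j$, which is impossible. Hence $x=y$ and $v=c$.

Conversely, for $v=c$ the point $t=0$ lies in $X_c$ and on no active edge.

So $C_\bullet(T_v)$ is exact for $v\ne c$, and $C_\bullet(T_c)$ has homology $\bar S^c(T_c)=k$, in degree zero. By Lemma 9, the projection $C_0=\bar S^c\to D^c$ makes $C_\bullet$ a resolution of $D^c$.

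### Step 5. The numbers $c(t)$

By Lemma 12(a), every $c(t)$ has the parity of $c$.

Suppose $c(t)=c(\tilde t)$ with $t\ne\tilde t$, and let $j$ be the largest index with $t_j\ne\tilde t_j$. The signed digits of $y(t)$ and $y(\tilde t)$ at position $s_j$ are nonzero and have the same sign $\eta$. So $y(t)_{m_j}$ and $y(\tilde t)_{m_j}$ are obtained by rounding $c(t)/P_{m_j}$ in the same direction, and they are equal.

However, $y(t)_{m_j}$ depends only on $t_j,\dots,t_r$. By Lemma 12(a), it changes by $\eta$ each time $t_j$ increases by one. This is a contradiction, so the $c(t)$ are distinct.

Finally, let $v=\min_t c(t)$. Then $C_\bullet(T_v)$ has total dimension one, so it is not exact. Hence $v=c$. This completes the proof of Theorem 1. ∎

## 6. Proofs of the remaining statements

**Proof of Corollary 2.** Evaluate Theorem 1 at $V^{\otimes n}$. Naturality makes the sequence $\mathcal H_n$-equivariant. Only the finitely many $t$ with $c(t)\le n+1$ contribute.

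The partitions $\lambda(t)$ are distinct. They are $\ell$-regular because $c(t)\ge c$. Taking the Euler characteristic gives
$$[D^{(a,b)}]=\sum_t(-1)^{|t|}[\bar S^{\lambda(t)}].$$
By (F4), this is the only expansion of $[D^{(a,b)}]$ in $\ell$-regular Specht classes. In particular, for $q=1$ it is Foulle's formula. The class of a reduction does not depend on the lattice. So every resolution of the stated kind involves every $\lambda(t)$. ∎

**Proof of Theorem 3.** Put $s=s_0$ and $m=m_0$. By Lemma 11 there is a subfunctor $M\subseteq\bar S^c$ that is nonzero exactly at the $v\in A_c$ with $m\in I_v$. We first show that condition 2 is equivalent to
$$\bar S^{(a,b)}/M(V^{\otimes n})=D^{(a,b)}. \tag{9}$$

Call $v\in A_c$ *exceptional* if $v\ne c$ and $m\notin I_v$. By (F4), equation (9) holds exactly when no exceptional $v$ satisfies $v\le n+1=c+2b$.

The path of an exceptional $v$ has $d_s=c_s>0$. Its first negative signed digit is $d_i=c_i-p$, at some position $i>s$ with $c_i\ne0$. So $r\ge1$, and
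$$(v-c)/2\ \ge\ (p-c_i)P_i\ \ge\ (p-c_{s_1})P_{s_1}.$$
If $r\ge1$, equality is attained by the path that rounds $x_h/p_h$ up for $h=s_1$ and down for all other $h$. This proves the equivalence.

*(2 ⇒ 3).* Write $c=NP_m+c_sP_s$. Put $\hat c=c_sP_s$ if $N$ is even, and $\hat c=(p_s-c_s)P_s$ if $N$ is odd.

Since $\hat c$ has one nonzero digit, its data satisfy $\hat u(t)=\hat c(t)$ for all $t$. So the resolution of $D^{\hat c}$ has the single term $\bar S^{\hat c(t)}$ in degree $t$. The numbers $\hat c(t)$ increase with $t$, and $\hat c(N)=c$.

By Lemma 12(c), the image of the differential in the degree $N$ term is $M$. So the part of the complex in degrees at least $N$ resolves $\bar S^c/M$. Evaluate at $V^{\otimes n}$ and apply (9).

*(3 ⇒ 1).* This is clear.

*(1 ⇒ 2).* By (F4), the map $C_0\to D^{(a,b)}$ factors through a surjection $C_0\to\bar S^{(a,b)}$. Hence $\operatorname{rad}\bar S^{(a,b)}$ is a sum of images of modules $\bar S^\mu$ with $\mu$ $\ell$-regular.

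A nonzero such image $U$ has simple head $D^\mu$. So $\bar S^\mu=\bar S^v(V^{\otimes n})$ for some $v\in A_c$ with $c<v\le n+1$. Moreover, $U$ is the value at $V^{\otimes n}$ of the subfunctor of $\bar S^c$ generated at $T_v$.

Suppose that $v$ is exceptional. Let $x$ be its path, and let $i>s$ be the position of its first negative signed digit. Put $\rho=c-x_iP_i$, so that $0<\rho<P_i$. Define
$$x'_h=\lceil c/P_h\rceil\quad(h\le i),\qquad x'_h=x_h\quad(h>i).$$
This is a path from $c$ with $x'\ge x$. Its signed digit at position $i$ is $d_i+1\le0$. Its lower signed digits are nonpositive and contribute $\rho-P_i$ to $c$. So its label is $w=v-2\rho$, and $c<w<v$.

By Lemma 11, $D^w(V^{\otimes n})$ is a composition factor of $U$. It is not a composition factor of $\bar S^v(V^{\otimes n})$, because $w<v$. This is a contradiction.

So $m\in I_v$, and $U\subseteq M(V^{\otimes n})$. Hence $\operatorname{rad}\bar S^{(a,b)}=M(V^{\otimes n})$, which is (9). ∎

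**Proof of Corollary 4.** Take $\mathcal O=\mathbb Z_p$ and $q=1$. By [Ke, §2], the Frohman–Nicas lattice $\mathcal V(\Sigma)=\bigwedge^*H_1(\Sigma,\mathbb Z)$ is an orthogonal direct sum of tensor powers of the natural $\mathfrak{sl}_2$-lattice. Cobordisms act by integral maps that commute with $\mathfrak{sl}_2$. The lattices are torsion-free, so these maps also commute with divided powers. Thus $\mathcal V\otimes\mathbb Z_p$ is a functor to $\mathcal T$.

Kerler defines $\mathcal V^{(c)}_{\mathbb Z}$ using lowest weight vectors. After interchanging the raising and lowering operators, his definitions read
$$\mathcal V^{(c)}_{\mathbb Z}\otimes\mathbb Z_p=S^c\circ(\mathcal V\otimes\mathbb Z_p),\qquad\overline{\overline{\mathcal V}}{}^{(c)}_p=D^c\circ(\mathcal V\otimes\mathbb Z_p).$$
Put
$$\mathcal L_t(\Sigma)=\mathcal V_{\mathbb Z}^{(c(t))}(\Sigma)\cap L_t\big(\mathcal V(\Sigma)\otimes\mathbb Z_p\big).$$
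This is a sublattice of $p$-power index, and it is preserved by cobordisms. Its $p$-adic completion is $L_t(\mathcal V(\Sigma)\otimes\mathbb Z_p)$. Composing the sequence of Theorem 1 with $\mathcal V\otimes\mathbb Z_p$ gives the result. ∎

## References

[An] H. H. Andersen, *Simple modules for Temperley–Lieb algebras and related algebras*, arXiv:1709.00248.

[AST] H. H. Andersen, C. Stroppel, D. Tubbenhauer, *Cellular structures using $U_q$-tilting modules*, Pacific J. Math. 292 (2018).

[BHN] C. Bowman, A. Hazi, E. Norton, *The modular Weyl–Kac character formula*, arXiv:2004.13082.

[BNS] C. Bowman, E. Norton, J. Simental, *Unitary representations of cyclotomic Hecke algebras at roots of unity: combinatorial classification and BGG resolutions*, arXiv:2107.01190.

[DJ] R. Dipper, G. James, *Representations of Hecke algebras of general linear groups*, Proc. London Math. Soc. 52 (1986).

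[Do1] S. Donkin, *On tilting modules for algebraic groups*, Math. Z. 212 (1993).

[Do2] S. Donkin, *The $q$-Schur Algebra*, Cambridge University Press, 1998.

[Fo] S. Foulle, *Characters of the irreducible representations with fundamental highest weight for the symplectic group in characteristic $p$*, arXiv:math/0512312.

[Ja] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., AMS, 2003.

[JM] G. D. James, G. E. Murphy, *The determinant of the Gram matrix for a Specht module*, J. Algebra 59 (1979).

[Ke] T. Kerler, *Resolutions of $p$-modular TQFT's and representations of symmetric groups*, arXiv:math/0110006.

[KN] M. Künzer, G. Nebe, *Elementary divisors of Gram matrices of certain Specht modules*, arXiv:math/0203129.

[KS] A. Kleshchev, J. Sheth, *On extensions of simple modules over symmetric and algebraic groups*, J. Algebra 221 (1999).

[LS] E. Li, K. Suzuki, *Modules of the Temperley–Lieb algebra at zero*, arXiv:2602.11479.

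[Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[MSS] S. Martin, C. Senécal, R. A. Spencer, *Cell modules for the Temperley–Lieb algebra in mixed characteristic*, arXiv:2601.17445.

[RSA] D. Ridout, Y. Saint-Aubin, *Standard modules, induction and the structure of the Temperley–Lieb algebra*, Adv. Theor. Math. Phys. 18 (2014).

[STWZ] L. Sutton, D. Tubbenhauer, P. Wedrich, J. Zhu, *$SL_2$ tilting modules in the mixed case*, arXiv:2105.07724.
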